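# A short elementary proof of the limit theorem for periodic de Bruijn triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapiro, Shapiro and Vainshtein counted permutations with a periodic up-down sequence by their last entry. They showed that the rescaled counts converge to the first eigenfunction of a two-point boundary problem. Their proof uses the Krein–Rutman theorem, a perturbation analysis of products of discretized operators, and coefficient asymptotics of a meromorphic function. We give a self-contained proof that uses none of these and rests on two convexity inequalities. It also gives a uniform error term $O(1/N)$. Their exact generating function follows from the same set-up in a few lines.

## 1. Statement and background

Let $p_1,p_2,\dots$ be a nonconstant binary sequence with period $m$. Its indices are read modulo $m$. Let $\sharp_{N,j}$ be the number of permutations $\sigma$ of $\{1,\dots,N\}$ such that $\sigma_N=j$ and, for each $i<N$, we have $\sigma_i<\sigma_{i+1}$ exactly when $p_i=1$. These numbers form the *de Bruijn triangle* of the sequence. Exchanging $0$ and $1$ reflects the triangle, so, as in [SSV], we assume $p_m=0$.

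Put
$$
Z=\{a\in\{0,\dots,m-1\}:p_a=0\},\qquad r=|Z|,
$$
$$
\varphi_a(t)=\sum_{\substack{n\ge 0\\ n\equiv a\ (\mathrm{mod}\ m)}}\frac{t^n}{n!},\qquad
M(t)=\bigl(\varphi_{a-b}(t)\bigr)_{a,b\in Z}.
$$
Thus $0\in Z$, and $M$ is the $r\times r$ matrix of Olivier functions in [SSV]. For each residue $l$ modulo $m$, consider the boundary problem on $[0,1]$
$$
u^{(m)}=(-1)^rz^mu,\qquad u^{(i)}(1-p_{l-1-i})=0\quad(0\le i<m). \tag{$E_l$}
$$
Call $z\in\mathbb C$ an *eigenvalue* if $(E_l)$ has a nonzero solution.

**Theorem A.** *There is a number $\lambda>0$ such that the following hold for every $l$.*

1. *The number $\lambda$ is an eigenvalue of $(E_l)$, and every eigenvalue $z$ satisfies $|z|>\lambda$ or $z^m=\lambda^m$. The solutions for $z=\lambda$ are the multiples of a single function $u_l\ge0$ with $\max u_l=1$.*
2. *We have $\lambda=\min\{|t|:t\in\mathbb C,\ \det M(t)=0\}$.*
3. *There is a constant $c_l>0$ such that, for $N\equiv l\pmod m$ and uniformly in $1\le j\le N$,*
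$$
\frac{\sharp_{N,j}\,\lambda^N}{(N-1)!}=c_l\,u_l\!\left(\frac jN\right)+O\!\left(\frac1N\right).
$$

*In particular, the left side tends to $c_lu_l(t)$ when $N\to\infty$ and $j/N\to t\in[0,1]$.*

This is Theorem 2 of [SSV], with an error term added. Two points about the statement there should be made explicit. First, constant sequences must be excluded, since they give one permutation of each length and no eigenvalue. Second, the constant, written $c_{m,l}$ there, refers to a fixed sequence: it is not determined by $m$ and $l$ alone (see the remark in §5). Our implied constants also depend on the sequence.

### Previous work

For alternating permutations, the limit was observed by Arnold and proved, with correction terms, by Simons and Yao. See the accounts in [SSV, §1] and [PQWW, §3].

For general periods, the only proof I know is that of [SSV]. It has three ingredients:

- The Krein–Rutman theorem, applied in a weighted Banach space, gives a spectral gap for an integral operator.
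- The rows of the triangle are generated by discretizations of this operator, which change from row to row. A perturbation argument shows that the normalized rows converge.
- The discretization errors are of order $1/N$, hence not summable. The size of the rows is obtained separately, from coefficient asymptotics of the exact generating function.

Bender, Helton and Richmond [BHR] obtained the asymptotics of the row sums by applying functional analysis to a Fredholm equation. Ehrenborg, Kitaev and Perry [EKP] applied Krein–Rutman theory to consecutive pattern avoidance. Luck [L] expressed the growth rate of the row sums for any period through a determinant, and gave identity (2) below. For the related class of permutations with no long descending run, Hänni [Hä] proved a local limit theorem with error $O(N^{-0.49})$, starting from [EKP].

### What is new

We compare each row directly with an iterated integral, using Jensen's inequality once (Lemma 1). No discretization error accumulates, so the second and third ingredients are not needed.

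The first ingredient is replaced by the fact that an ascent followed by a descent produces a concave function (Lemma 2). A nested-interval argument then gives the existence, simplicity and dominance of the first eigenvalue, together with convergence (Proposition 3). No spectral theory, compactness of operators, fixed-point theorem or singularity analysis is used. To my knowledge, the error term is also new for general periods.

The tools themselves are classical. Iterated integrals for descent sets appear in [ELR, BHR, L]. Shrinking upper and lower ratio bounds is the idea of Birkhoff [B] and Hopf [Ho]. Two-sided bounds like Lemma 2 are familiar from Krasnosel'skii's theory of positive operators [K]. Everything we need is proved below.

## 2. Rows are close to iterated integrals

All functions are continuous on $[0,1]$, and $\|\cdot\|$ is the maximum norm. Define
$$
I_nf(x)=\begin{cases}\int_0^xf&\text{if }p_n=1,\\[2pt] \int_x^1f&\text{if }p_n=0,\end{cases}
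\qquad f_0=1,\qquad f_n=I_nf_{n-1}.
$$
Each $I_n$ is injective, preserves pointwise inequalities, and does not increase the norm.

Write $A_{n,j}=\sharp_{n+1,j+1}$ for $0\le j\le n$, and call these numbers *row $n$*. Deleting the last entry of a permutation and relabelling the others gives de Bruijn's recurrence [dB]:
$$
A_{n,j}=\sum_{i<j}A_{n-1,i}\quad\text{if }p_n=1,\qquad
A_{n,j}=\sum_{i\ge j}A_{n-1,i}\quad\text{if }p_n=0. \tag{1}
$$

By its definition, $f_n(x)$ is the volume of the set of $(x_1,\dots,x_n)\in[0,1]^n$ for which $(x_1,\dots,x_n,x)$ has up-down sequence $p_1,\dots,p_n$. Split this set according to the relative order of the $n+1$ numbers. An order with $j$ numbers below $x$ contributes a product of two simplices, of dimensions $j$ and $n-j$. Hence
$$
f_n(x)=\sum_{j=0}^nA_{n,j}\,\frac{x^j}{j!}\,\frac{(1-x)^{n-j}}{(n-j)!}. \tag{2}
$$
Integrating shows that the sum of row $n$ is $(n+1)!\int_0^1f_n$.

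**Lemma 1.** *For $n\ge3$ and $0\le j\le n$,*
$$
\left|\frac{A_{n,j}}{n!}-f_n\!\left(\frac jn\right)\right|\le\frac{\|f_{n-3}\|}{8(n-1)}.
$$

*Proof.* By (1), the second differences of row $n$ are, up to sign, the entries of row $n-2$. These are partial sums of row $n-3$, so they are at most $K=(n-2)!\,\|f_{n-3}\|$. Therefore both sequences $i\mapsto \frac K2i^2\pm A_{n,i}$ are convex.

Let $X$ be binomial with parameters $n$ and $j/n$. It has mean $j$ and variance at most $n/4$. Jensen's inequality, applied to the piecewise linear interpolations of the two sequences, gives
$$
|\mathbb E A_{n,X}-A_{n,j}|\le\frac K2\,(\mathbb EX^2-j^2)\le\frac{Kn}8.
$$
By (2), $\mathbb EA_{n,X}=n!\,f_n(j/n)$. Divide by $n!$. ∎

## 3. The iterated integrals converge

Let $T=I_m\cdots I_1$ be the operator of one period. Put $h_k=T^k1=f_{km}$ and $h=h_1$.

**Lemma 2.** *If $f\ge0$, then $\|Tf\|\,h\le Tf\le\|f\|\,h$.*

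*Proof.* The upper bound follows by applying $T$ to $f\le\|f\|$.

For the lower bound, choose $1\le i<m$ with $p_i=1$ and $p_{i+1}=0$. The function $I_i\cdots I_1f$ is nonnegative and nondecreasing. So $g=I_{i+1}I_i\cdots I_1f$ is concave, with $g(0)=\|g\|$ and $g(1)=0$. Since $f_i\le1$,
$$
g(x)\ge\|g\|\,(1-x)\ge\|g\|\,f_{i+1}(x).
$$
Applying the remaining operators $I_{i+2},\dots,I_m$, if any, gives $Tf\ge\|g\|\,h\ge\|Tf\|\,h$. ∎

Put $\delta=\|Th\|$ and $\theta=1-\delta$. We have $0<\delta\le\|f_2\|=\frac12$, so $0<\theta<1$.

**Proposition 3.** *There are $\mu>0$ and a nonzero function $v\ge0$ such that*
$$
Tv=\mu v,\qquad \|\mu^{-k}h_k-v\|=O(\theta^k).
$$
*For every complex-valued continuous $G$, the sequence $\mu^{-k}T^kG$ converges uniformly to a multiple of $v$.*

*Proof.* We have $h_k\ge\|h_k\|\,h$, by Lemma 2 if $k\ge1$ and trivially if $k=0$. Applying $T$ gives
$$
\|h_{k+1}\|\ge\delta\,\|h_k\|. \tag{3}
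$$
Lemma 2 also gives $h\ge h_{k+1}/\|h_k\|$, and therefore
$$
Tf\ge\frac{\|Tf\|}{\|h_k\|}\,h_{k+1}\qquad\text{for all }f\ge0. \tag{4}
$$

Let $G$ be real, and suppose that $\alpha h_k\le T^kG\le\beta h_k$. Apply (4) to $f=T^kG-\alpha h_k$ and to $g=\beta h_k-T^kG$. We get $\alpha'h_{k+1}\le T^{k+1}G\le\beta'h_{k+1}$, where
$$
\alpha'=\alpha+\frac{\|Tf\|}{\|h_k\|},\qquad \beta'=\beta-\frac{\|Tg\|}{\|h_k\|}.
$$
Since $Tf+Tg=(\beta-\alpha)h_{k+1}$, the triangle inequality and (3) give $\beta'-\alpha'\le\theta(\beta-\alpha)$. Starting from $[\min G,\max G]$ at $k=0$, we obtain nested intervals that shrink to a point $\gamma(G)$, and
$$
|T^kG-\gamma(G)\,h_k|\le(\max G-\min G)\,\theta^k\,h_k. \tag{5}
$$

Take $G=h$ and put $\mu=\gamma(h)$. Then $|h_{k+1}-\mu h_k|\le\theta^kh_k$, so $\mu\ge\delta>0$ by (3). The functions $V_k=\mu^{-k}h_k$ satisfy
$$
\|V_{k+1}-V_k\|\le\mu^{-1}\theta^k\,\|V_k\|. \tag{6}
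$$
The ratios $\|V_{k+1}\|/\|V_k\|$ are positive and equal to $1+O(\theta^k)$, so $\|V_k\|$ has a finite positive limit. By (6), $V_k$ then converges uniformly, with error $O(\theta^k)$, to a nonzero function $v\ge0$. Letting $k\to\infty$ in $TV_k=\mu V_{k+1}$ gives $Tv=\mu v$.

Finally, (5) gives $\mu^{-k}T^kG\to\gamma(G)v$ for real $G$. For complex $G$, treat the real and imaginary parts separately. ∎

## 4. The boundary problem and the proof of Theorem A

We rewrite $(E_l)$ in two ways. First, $y=I_nf$ is the unique solution of
$$
y'=(-1)^{1-p_n}f,\qquad y(1-p_n)=0. \tag{7}
$$
Using this $m$ times shows that, for $b\ge0$, the problem $(E_{b+1})$ is equivalent to
$$
u=z^m\,I_{b+m}\cdots I_{b+1}u. \tag{8}
$$

Second, consider the cyclic system
$$
w_a'=t\,w_{a-1}\qquad(a\in\mathbb Z/m\mathbb Z). \tag{9}
$$
We have $\varphi_a'=\varphi_{a-1}$, and $\varphi_a(0)$ is $1$ for $a\equiv0$ and $0$ otherwise. So the solutions of (9) are $w_a(x)=\sum_b\varphi_{a-b}(tx)\,w_b(0)$, with arbitrary initial values. Writing $w_Z=(w_a)_{a\in Z}$, we obtain
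$$
w_Z(1)=M(t)\,w_Z(0)\qquad\text{whenever }w_a(0)=0\text{ for all }a\notin Z. \tag{10}
$$

**Lemma 4.** *If $t^m=(-1)^rz^m$, then for every $l$ the solution space of $(E_l)$ is isomorphic to $\ker M(t)$.*

*Proof.* If $z=0$, both spaces are zero, by (8) and because $M(0)$ is the identity. Otherwise, substitute $w_{l-1-i}=t^{-i}u^{(i)}$ for $0\le i<m$. This turns $(E_l)$ into the equivalent system (9), with the conditions $w_a(0)=0$ for $a\notin Z$ and $w_Z(1)=0$. By (10), the map $w\mapsto w_Z(0)$ identifies its solutions with $\ker M(t)$. ∎

**Proof of Theorem A.** Take $\mu$ and $v$ from Proposition 3, and put $\lambda=\mu^{-1/m}$.

*Parts 1 and 2.* By (8), the problem $(E_1)$ reads $u=z^mTu$. So $v$ solves it for $z=\lambda$. Suppose that $u\ne0$ solves it for some $z$ with $|z|\le\lambda$. Then $z\neq0$, and by Proposition 3 the sequence
$$
\mu^{-k}T^ku=(\lambda/z)^{mk}\,u
$$
converges to a multiple of $v$. Since $|\lambda/z|\ge1$, this forces $z^m=\lambda^m$, and $u$ is a multiple of $v$.

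Lemma 4 now gives part 2. It also shows that all the problems $(E_l)$ have the same eigenvalues, and that each has a one-dimensional solution space at $z=\lambda$.

Given $l$, choose $0\le b<m$ with $b+1\equiv l$, and put
$$
v_b=\lambda^{b+1}I_b\cdots I_1v
$$
(so $v_0=\lambda v$). This function is nonnegative and nonzero. By periodicity,
$$
(I_{b+m}\cdots I_{b+1})(I_b\cdots I_1)=(I_b\cdots I_1)\,T,
$$
so $v_b$ satisfies (8) with $z=\lambda$. Setting $c_l=\|v_b\|>0$ and $u_l=v_b/c_l$ completes part 1.

*Part 3.* Let $n=N-1=km+b$. Then $f_n=I_b\cdots I_1h_k$, so Proposition 3 gives
$$
\|\lambda^{n+1}f_n-c_lu_l\|=O(\theta^k).
$$
This holds in every residue class, so $\lambda^{n+1}\|f_{n-3}\|$ is bounded. By Lemma 1, uniformly in $j$,
$$
\frac{\sharp_{N,j}\,\lambda^N}{(N-1)!}
=\lambda^{n+1}\frac{A_{n,j-1}}{n!}
=c_l\,u_l\!\left(\frac{j-1}{N-1}\right)+O\!\left(\frac1N\right).
$$
Since $u_l$ is continuously differentiable and $\left|\frac{j-1}{N-1}-\frac jN\right|\le\frac1N$, part 3 follows. ∎

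## 5. The exact generating function

The proof above did not use the generating function of the triangle. That formula, Theorem 1 of [SSV], also follows from (2) and (10). The linear system at the end is the one in [SSV], and the splitting of $\sum t^nf_n$ by residues follows [L].

Let $\varepsilon_N=(-1)^{(1-p_1)+\dots+(1-p_{N-1})}$. Let $\bar M(t)$ be $M(t)$ with its first row, the one indexed by $0$, replaced by ones.

**Theorem B.** *As power series in $X$ and $Y$,*
$$
\sum_{N\ge1}\sum_{j=1}^N\varepsilon_N\,\sharp_{N,j}\,\frac{X^{N-j}\,Y^{j-1}}{(N-j)!\,(j-1)!}
=e^Y\,\frac{\det\bar M(X+Y)}{\det M(X+Y)}.
$$

*Proof.* Both sides are analytic near the origin, because $\sharp_{N,j}\le(N-1)!$ and $\det M(0)=1$. So it suffices to take $X=t(1-x)$ and $Y=tx$, with $x\in[0,1]$ and $t>0$ small. By (2), the left side is $W(x)=\sum_aw_a(x)$, where
$$
w_a=\sum_{\substack{n\ge0\\ n\equiv a\ (\mathrm{mod}\ m)}}\varepsilon_{n+1}\,t^nf_n.
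$$
These series can be differentiated termwise, since $\|f_n\|\le1$ and $\|f_n'\|\le1$. By (7), the $w_a$ satisfy (9). Thus $W'=tW$ and $W(x)=e^YW(0)$.

Also by (7), $w_a(0)=0$ for $a\notin Z$, and $w_Z(1)=(1,0,\dots,0)^{\mathsf T}$, where the $1$ comes from $f_0$. So (10) gives $M(t)\,w_Z(0)=(1,0,\dots,0)^{\mathsf T}$. By Cramer's rule, $W(0)=\sum_{a\in Z}w_a(0)$ is the sum of the first-row cofactors of $M(t)$ divided by $\det M(t)$. That sum of cofactors is $\det\bar M(t)$. ∎

**Remark (the constants).** For the period $1^{m-1}0$ we have $Z=\{0\}$, and the last proof gives
$$
\sum_{k\ge0}f_{km}(0)\,z^{km}=\frac1{\Phi(z)},\qquad \Phi(z)=\sum_{k\ge0}\frac{(-1)^kz^{km}}{(km)!}.
$$
Since $p_m=0$, the function $v$ is nonincreasing, so $\lambda^{km}f_{km}(0)\to v(0)=c_1/\lambda$. Multiplying the series by $1-(z/\lambda)^m$ and letting $z\uparrow\lambda$ gives $c_1=m/|\Phi'(\lambda)|$.

For $m=2$ we have $\Phi=\cos$, so $\lambda=\pi/2$ and $c_1=2$, the value found by Simons and Yao. For $m=4$ we have $\Phi(z)=\cos(z/\sqrt2)\cosh(z/\sqrt2)$, so $\lambda=\pi/\sqrt2$ and $c_1=4\sqrt2/\cosh(\pi/2)\approx2.25$. Thus the periods $1010$ and $1110$, both of length four, have different constants.
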